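\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bor}{\mathbf{Bor}}
\newcommand{\ana}{\mathbf{\Sigma}^1_1}
\newcommand{\coana}{\mathbf{\Pi}^1_1}
\newcommand{\gdelta}{\mathbf{G}_\delta}
\newcommand{\baire}{\omega^\omega}
\newcommand{\otr}{\omega^{<\omega}}
\newcommand{\har}{{\upharpoonright}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Trees, fusion and $\sigma$-ideals generated by closed sets}
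\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The forcing associated with a $\sigma$-ideal generated by closed sets is shown to be equivalent to a forcing with subtrees of $\otr$, ordered by inclusion, which admits fusion. Locally, the representation has a converse. Fusion does not extend to all definable proper idealized forcings: for every infinite countable indecomposable ordinal $\alpha$ we construct a $\coana$ on $\ana$ $\sigma$-ideal whose forcing has continuous reading of names and is $\beta$-proper exactly for $\beta<\alpha$. We also prove the Solecki dichotomy for Fubini products of every countable length.
\end{abstract}

\subjclass[2020]{03E15, 03E40, 54H05}
\keywords{idealized forcing, Axiom A, $\sigma$-ideals, Fubini products}

\maketitle

\section{Introduction}

Given a $\sigma$-ideal $\I$ on a Polish space, let $\P_\I$ be the family of Borel sets outside $\I$, ordered by inclusion. Zapletal's theory of these forcings \cite{Zap} works best when $\I$ is generated by closed sets. Then $\P_\I$ is proper, has continuous reading of names and preserves Baire category \cite[Section 4.1]{Zap}. For the Sacks and Miller forcings such facts are usually proved by fusion, and Sabok showed that a form of fusion is always available.

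\begin{theorem}[{Sabok, \cite[Theorem 1.2]{Sab}}]\label{sabok}
For every $\sigma$-ideal $\I$ generated by closed sets, $\P_\I$ is equivalent to a forcing with trees which satisfies Axiom A.
\end{theorem}

The trees in this theorem are winning strategies in auxiliary games, and they are compared through the analytic sets onto which they project. We show that one can use trees in the classical sense. A \emph{tree forcing} is a nonempty family of subtrees of $\otr$, closed under restriction to a node and ordered by inclusion. The \emph{fusion property} is stated in Definition \ref{fusiondef}.

\begin{theorem}\label{trees}
\textup{(a)} If $\I$ is a $\sigma$-ideal generated by closed sets on a Polish space, then $\P_\I$ is equivalent to a tree forcing with the fusion property. For densely many $B\in\P_\I$, the forcing below $B$ is equivalent to one which is also closed under unions.

\textup{(b)} Conversely, every tree forcing which has the fusion property and is closed under unions is equivalent to $\P_\J$ for a $\sigma$-ideal $\J$ generated by closed sets.
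\end{theorem}

This contains Theorem \ref{sabok}, because the fusion systems of such a tree forcing form an equivalent Axiom A forcing (Lemma \ref{axioma}). We do not claim that the Axiom A orderings can be put on single trees. The closest earlier result is due to Sabok and Zapletal \cite{SZ}, who represented by Miller-like trees a special class of these forcings, arising from the closed sets in a strictly larger $\sigma$-ideal.

\medskip

One would like to drop the assumption on closed sets. Properness is necessary for fusion, and it can fail already for $\sigma$-ideals generated by $\gdelta$ sets; see Schilhan \cite{Sch}. The natural statement to aim for is therefore that \emph{every definable proper $\P_\I$ admits fusion}, at least if it has continuous reading of names. We refute this, even for $\coana$ on $\ana$ $\sigma$-ideals.

\begin{theorem}\label{counter}
Let $\alpha=\omega^\gamma$, where $0<\gamma<\omega_1$. There is a $\coana$ on $\ana$ $\sigma$-ideal $\I$ on a Polish space such that
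\begin{itemize}
\item[(i)] every $\I$-positive analytic set has an $\I$-positive closed subset, and $\P_\I$ is equivalent to a tree forcing closed under unions,
\item[(ii)] $\P_\I$ is proper, has continuous reading of names and preserves Baire category,
\item[(iii)] $\P_\I$ is $\beta$-proper for all $\beta<\alpha$, but it is not $\alpha$-proper below any condition.
\end{itemize}
In particular, $\P_\I$ is not equivalent to any Axiom A forcing.
\end{theorem}

Ishiu \cite{Ish} proved that a forcing is equivalent to an Axiom A forcing if and only if it is $\alpha$-proper for all $\alpha<\omega_1$. By Theorem \ref{counter}, no bounded part of this criterion suffices for $\coana$ on $\ana$ $\sigma$-ideals. The levels of $\alpha$-properness have been separated before by posets which add clubs to $\omega_1$ (\cite{She}, \cite{Ish}, \cite{AFMS}). We know of no earlier separation in the present class. Our examples contain all compact sets, and we leave open whether there is an $\baire$-bounding example, or one generated by $\gdelta$ sets.

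\medskip

Sabok also extended Solecki's dichotomy for analytic sets \cite{Sol} to Fubini products of length $\omega$ \cite[Theorem 1.5]{Sab}. For longer products, Kanovei and Zapletal obtained Borel cubes (Theorem \ref{KZ} below). We obtain $\gdelta$ cubes for all countable lengths, together with continuous reading of names.

\begin{theorem}\label{products}
Let $\alpha<\omega_1$ and, for $\beta<\alpha$, let $\I_\beta$ be a $\coana$ on $\ana$ $\sigma$-ideal generated by closed sets on a Polish space $X_\beta$. Let $A\subseteq\prod_{\beta<\alpha}X_\beta$ be analytic and let $f$ be a Borel function from $A$ to a Polish space. Then
\begin{itemize}
\item either $A\in\bigotimes_{\beta<\alpha}\I_\beta$,
\item or $A$ contains a positive $\gdelta$ cube $H$ such that $f\har H$ is continuous and every analytic set in $\bigotimes_{\beta<\alpha}\I_\beta$ is meager in $H$.
\end{itemize}
\end{theorem}

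The definability assumption cannot be omitted (Remark \ref{bernstein}).

\section{Notation}

Trees are nonempty and have no terminal nodes. The set of branches of $T$ is $\lim T$, and $T(\tau)$ consists of the nodes of $T$ comparable with $\tau$. The \emph{stem} of $T$ is the longest $\tau$ with $T=T(\tau)$. Two forcings are \emph{equivalent} if their Boolean completions are isomorphic.

A $\sigma$-ideal $\I$ on $X$ is assumed not to contain $X$. Sets outside $\I$ are \emph{positive}. A nonempty set is \emph{$\I$-perfect} if its nonempty relatively open subsets are positive, and a tree $T$ is $\I$-perfect if $\lim T$ is. We call $\I$ \emph{$\coana$ on $\ana$} if $\{y:A_y\in\I\}$ is coanalytic whenever $Y$ is Polish and $A\subseteq Y\times X$ is analytic. A proper $\P_\I$ has \emph{continuous reading of names} if every Borel function on a condition is continuous on a stronger condition.

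A forcing satisfies \emph{Axiom A} if it has preorders $\leq_n$, with ${\leq_{n+1}}\subseteq{\leq_n}\subseteq{\leq}$, such that the following hold. If $p_{n+1}\leq_n p_n$ for all $n$, then some $q$ satisfies $q\leq_n p_n$ for all $n$. For all $p$, $n$ and open dense $D$, there is $q\leq_n p$ below which a countable subset of $D$ is predense.

A \emph{tower} of length $\beta$ is a sequence $\langle M_\xi:\xi<\beta\rangle$ of countable elementary submodels of a large $H_\theta$, containing the objects under discussion, with $\langle M_\eta:\eta<\xi\rangle\in M_\xi$ for all $\xi$. A forcing is \emph{$\beta$-proper} if for every such tower each condition in $M_0$ has an extension generic for all $M_\xi$. Towers are often made continuous by inserting unions at limits. This does not affect genericity or the meaning of Theorem \ref{counter}.

We use three known facts.

\begin{itemize}
\item[(F1)] If $\I$ is generated by closed sets, then every positive analytic set contains a positive $\gdelta$ set (Solecki \cite[Theorem 1]{Sol}). Removing the small relatively open sets makes it $\I$-perfect. By the Baire category theorem, a dense $\gdelta$ subset of an $\I$-perfect $\gdelta$ set is then also $\I$-perfect.
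\item[(F2)] If $A\subseteq Y\times X$ is analytic, then the set of pairs $(y,F)$, with $F$ nonempty closed and $A_y\cap F$ nonmeager in $F$, is analytic in the Effros Borel structure. The same holds for ``comeager''. This is \cite[29.22]{Kec}, applied after pulling back along continuous open surjections $\baire\to F$. The usual scheme of basic open sets meeting $F$ provides these in a Borel way.
\item[(F3)] Let $\pi:Z\to Y$ be a continuous open map of Polish spaces. A set with the Baire property is comeager in $Z$ if and only if it is comeager in $\pi^{-1}(y)$ for comeager many $y$ \cite[Theorem A.1]{MT}.
\end{itemize}

\section{Trees for the forcing $\P_\I$}

In this section we prove Theorem \ref{trees}. A family of trees \emph{refines} another if each member of the first is contained in a member of the second.

\begin{definition}\label{fusiondef}
A \emph{fusion system} in a tree forcing $\T$ is a sequence $R=\langle R_n:n<\omega\rangle$ of nonempty countable subsets of $\T$ such that $R_{n+1}$ refines $R_n$ and, for all $T\in R_n$ and $\tau\in T$, some member of $R_{n+1}$ is contained in $T(\tau)$. We say that $\T$ has the \emph{fusion property} if for every fusion system there is $S\in\T$ below which all $R_n$ are predense.
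\end{definition}

Thus at each step of a fusion one may shrink the trees arbitrarily and independently above their nodes.

\begin{lemma}\label{axioma}
If $\T$ has the fusion property, then its fusion systems form an Axiom A forcing equivalent to $\T$.
\end{lemma}

\begin{proof}
Put $b(R)=\bigwedge_n\bigvee R_n\neq0$, computed in the completion of $\T$, and let $R'\leq R$ mean $b(R')\leq b(R)$. The constant system with value $\{T(\tau):\tau\in T\}$ is sent to $T$, so $b$ is a dense embedding. Let $R'\leq_n R$ if $R'_m$ refines $R_m$ for all $m$ and $R'_m=R_m$ for $m\leq n$. If $R^{n+1}\leq_n R^n$ for all $n$, then $\langle R^m_m:m<\omega\rangle$ is a fusion system which is $\leq_n R^n$ for all $n$.

Let $R$, $n$ and an open dense $D\subseteq\T$ be given. For $T\in R_n$ and $\tau\in T$, the fusion property applied to the part of $\langle R_m:m>n\rangle$ inside $T(\tau)$ shows that $T(\tau)$ is compatible with $b(R)$. Put $R'_m=R_m$ for $m\leq n$. For $m\geq n$, form $R'_{m+1}$ by choosing, for each $T\in R'_m$ and $\tau\in T$, a tree in $D$ below $T(\tau)$, below $b(R)$ and below a member of $R_{m+1}$. Then $R'\leq_n R$, and $R'_{n+1}\subseteq D$ is predense below $b(R')$.
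\end{proof}

Say that \emph{closed sets are dense in $Y$ modulo $\I$} if for each positive Borel $B\subseteq Y$ there is a positive set $F$, closed in $Y$, with $F\setminus B\in\I$. This can fail for the whole space, but it always holds locally. The proof uses a scheme of the kind introduced in \cite{Sol}; compare also \cite{SZ}.

\begin{proposition}\label{local}
Let $\I$ be generated by closed sets. Every positive analytic set contains a positive zero-dimensional $\gdelta$ set in which closed sets are dense modulo $\I$.
\end{proposition}

\begin{proof}
Take an $\I$-perfect $\gdelta$ subset and remove the boundaries of a countable base. By (F1) the resulting zero-dimensional Polish space $Z$ is $\I$-perfect. Fix a complete metric on $Z$. If $Z$ is not as required, then by (F1) there is a positive $\gdelta$ set $Y\subseteq Z$ such that
\[
F\setminus Y\notin\I\quad\text{for every positive $F$ closed in }Z.\tag{$*$}
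\]
We show that $Y$ works. It is enough to find, in a given $\I$-perfect $\gdelta$ set $H\subseteq Y$, a positive set closed in $Y$. Let $C$ be the closure of $H$ in $Z$ and write $H=\bigcap_n O_n$ with $O_n$ open and dense in $C$.

We define nonempty clopen sets $U_\sigma\subseteq C$ for $\sigma\in\otr$, starting with $U_\emptyset=C$. By $(*)$, the $\mathbf{F}_\sigma$ set $U_\sigma\setminus Y$ contains a positive closed set $K_\sigma$. This set misses $H$, so it is nowhere dense in $C$. Let $\langle k_i\rangle$ list a countable dense subset of $K_\sigma$, each point infinitely often. Choose successively disjoint nonempty clopen sets
\[
U_{\sigma^\frown i}\subseteq (U_\sigma\cap O_{|\sigma|})\setminus K_\sigma
\]
of diameter less than $2^{-|\sigma|}$, with $U_{\sigma^\frown i}$ inside the ball of radius $2^{-i}$ around $k_i$.

Put $F=\bigcap_n\bigcup_{|\sigma|=n}U_\sigma\subseteq H$. Each set $K_\sigma\cup\bigcup_i U_{\sigma^\frown i}$ is closed, so the closure of $F$ in $Z$ is contained in $F\cup\bigcup_\sigma K_\sigma$. Hence $F$ is closed in $Y$. The sets $F\cap U_\sigma$ are nonempty and form a base of $F$, and the closure of $F\cap U_\sigma$ contains $K_\sigma$. So every closed set in $\I$ is nowhere dense in $F$, and $F$ is positive by the Baire category theorem.
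\end{proof}

For any $\sigma$-ideal $\J$ on $\baire$, the $\J$-perfect trees form a tree forcing $\T_\J$ closed under unions. For $S,T\in\T_\J$ we have $S\subseteq T$ if and only if $\lim S\setminus\lim T\in\J$. Every positive closed set contains $\lim T$ for some $T\in\T_\J$. Therefore, if closed sets are dense in $\baire$ modulo $\J$, then $\T_\J$ is isomorphic to a dense subset of $\Bor(\baire)/\J$.

\begin{proof}[Proof of Theorem \ref{trees}]
(a) Let $Y$ be as in Proposition \ref{local}. Identify it with a closed subset of $\baire$ and let $\J=\{A\subseteq\baire:A\cap Y\in\I\}$. Then $\J$ is generated by closed sets, and $\T_\J$ is equivalent to $\P_\I$ below $Y$.

Let $R$ be a fusion system in $\T_\J$ and put $B=\bigcap_n\bigcup_{T\in R_n}\lim T$. Given closed sets $C_n\in\J$, we can choose decreasing $T_n\in R_n$ such that $T_{n+1}\subseteq T_n(\tau_n)$, where $|\tau_n|\geq n$ and $\lim T_n(\tau_n)$ misses $C_n$. The common branch of these trees lies in $B\setminus\bigcup_n C_n$. So $B$ is positive, as in Zapletal's proof of properness. All $R_n$ are predense below any $S\in\T_\J$ with $\lim S\setminus B\in\J$. This proves the fusion property and the local statement.

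Now take a maximal antichain of such sets $Y$, indexed by points $j\in\baire$. Identify $Y_j$ with a closed subset of $\{z\in\baire:\forall n\ z(2n)=j(n)\}$. Trees belonging to different indices have no common branch. So the union of the corresponding tree forcings is equivalent to $\P_\I$. It has the fusion property, since the part of a fusion system inside one member of $R_0$ is again a fusion system.

(b) Let $\T$ be as in the statement. Let $\J$ be generated by the closed sets which contain no $\lim T$ with $T\in\T$. These generators are nowhere dense in each $\lim T$, so $\T\subseteq\T_\J$. A $\J$-perfect tree is the union of its subtrees in $\T$, so $\T=\T_\J$.

It remains to check that closed sets are dense modulo $\J$. A positive Borel set contains a $\J$-perfect $\gdelta$ set $H$. Write $\cl H=\lim T$ and $H=\bigcap_n O_n$, with $O_n$ decreasing, open and dense in $\lim T$. The sets $R_n=\{T(\tau):\tau\in T,\ \lim T(\tau)\subseteq O_n\}$ form a fusion system. Let them be predense below $S$. Then $S\subseteq T$, and each $\lim S\setminus O_n$ is a generator of $\J$. Hence $\lim S\setminus H\in\J$.
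\end{proof}

\section{Proper forcing without fusion}

In this section we prove Theorem \ref{counter}. Fix $0<\gamma<\omega_1$ and $\alpha=\omega^\gamma$.

Here is the idea. Finite chains of reals which code countable sets will play the role of Baumgartner's finite conditions for adding a club \cite{Bau}, or of Todor\v cevi\'c's side conditions \cite{Tod}. We write these chains into trees by a variant of almost disjoint coding \cite{JS}, so that subtrees inherit them. A tree can be generic for a tower only if its chain separates sufficiently many models of the tower, and the chains will be too short to do this for $\alpha$ models.

\medskip

Consider the Polish space of functions $a:\otr\to\gamma\times2$. Put $a^t(u)=a(t^\frown u)$ and $a^n=a^{\langle n\rangle}$. Let $a\dn=\{a^t:t\in\otr\}$ and write $b\preceq a$ if $b\in a\dn$. This is a Borel preorder. The \emph{rank} $\rk(a)$ is the first coordinate of $a(\emptyset)$. Put
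\[
e(a)=\{a^t:\rk(a^{t\har i})>0\text{ for all }i<|t|\}.
\]
So $e(a)=\{a\}$ if $\rk(a)=0$, and $e(a)=\{a\}\cup\bigcup_n e(a^n)$ otherwise. We call $a$ a \emph{mark} if every $b\in a\dn$ of positive rank satisfies
\[
\rk(b^n)<\rk(b)\quad\text{and}\quad b^n\preceq c\qquad\text{for all $n<m$ and $c\in e(b^m)$}.
\]
The set of marks is Borel and closed downwards. For every sequence $\langle b_n\rangle$ of marks there are exactly two marks $a$ of rank $0$ with $a^n=b_n$ for all $n$. In particular there are uncountably many marks, and every countable set of marks has an upper bound of rank $0$. By induction on the rank,
\begin{equation}\label{length}
\begin{gathered}
e(a)\text{ is the range of a $\preceq$-nondecreasing sequence}\\
\text{of length at most }\omega^{\rk(a)}+1<\alpha.
\end{gathered}
\end{equation}

A \emph{chain} is a nonempty finite set $p$ of marks such that any two elements of $e(p)=\bigcup_{b\in p}e(b)$ are comparable.

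\begin{lemma}\label{reduction}
Let $p\subseteq q$ be chains and let $a$ be a largest element of $p$. There is a chain $r$ with $p\subseteq r\subseteq a\dn$ such that $q\cup r'$ is a chain for every chain $r'$ with $r\subseteq r'\subseteq a\dn$.
\end{lemma}

\begin{proof}
For $b\in e(q)$ we find, by induction on the rank, a finite set $r_b\subseteq e(b)\cap a\dn$ such that all elements of $e(b)\setminus e(r_b)$ are above $a$. If $b\preceq a$, put $r_b=\{b\}$. Otherwise $a\preceq b$ and $a\neq b$. If $\rk(b)=0$, put $r_b=\emptyset$. If $\rk(b)>0$, then $a\preceq b^n$ for some $n$. All elements of $e(b^m)$ with $m>n$ are then above $a$, and we put $r_b=\bigcup_{i\leq n}r_{b^i}$.

Let $r=p\cup\bigcup_{b\in q}r_b$. This is a chain, as $e(r)\subseteq e(q)$. For $r'$ as in the statement, $e(r')$ lies below $a$ and $e(q)\setminus e(r')$ lies above $a$. Both sets are linearly preordered, so $q\cup r'$ is a chain.
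\end{proof}

Fix a Borel assignment of pairwise almost disjoint infinite sets $A_b\subseteq\omega$ to the marks $b$. A set $Z\subseteq\omega$ \emph{codes} a chain $p$ if it is almost contained in $\bigcup_{b\in p}A_b$ and $Z\cap A_b$ is infinite for each $b\in p$. If $Z\subseteq Z'$ code $p$ and $p'$, then $p\subseteq p'$. In particular, a set codes at most one chain.

Let $\Omega$ be the tree of finite sequences $\tau=\langle s_0,\dots,s_{n-1}\rangle$ of binary strings with $\emptyset\neq s_0\subsetneq s_1\subsetneq\dots$. Write $\bar\tau$ for the last entry of $\tau$, with $\bar\emptyset=\emptyset$. Our space is $X=\lim\Omega$, a copy of $\baire$. A string $s$ \emph{vanishes} on $Z$ if $s(i)=0$ for all $i\in Z$ with $i<|s|$. For a tree $T\subseteq\Omega$ let
\[
Z(T)=\{i<\omega:\text{no $\tau\in T$ has }\bar\tau(i)=1\}.
\]
Note that $Z(T)$ grows as $T$ shrinks.

\begin{definition}
Let $a$ be a mark. A tree $T\subseteq\Omega$ with stem $\tau$ is \emph{$a$-large} if
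\begin{itemize}
\item $Z(T)$ codes a chain $p(T)$ with $a\in p(T)\subseteq a\dn$,
\item for every string $s\supsetneq\bar\tau$ vanishing on $Z(T)$ and every chain $q$ with $p(T)\subseteq q\subseteq a\dn$, there is $\tau'\supsetneq\tau$ in $T$ such that $s\subseteq\tau'(|\tau|)$ and $Z(T(\tau'))\cap A_b$ is infinite for all $b\in q$.
\end{itemize}
The tree $T$ is \emph{rich} with \emph{top} $a$ if it is $a$-large and every node of $T$ has an extension $\tau'$ such that $T(\tau')$ is $a$-large. We put
\[
\I=\{A\subseteq X: A\cap\lim T\text{ is meager in $\lim T$ for every rich }T\}.
\]
\end{definition}

If $T$ is rich with top $a$, then so are its $a$-large restrictions $T(\tau')$. Rich trees exist: if $a$ is constant with value $(0,0)$, then $\{\tau\in\Omega:\bar\tau\text{ vanishes on }A_a\}$ is rich. So $\I$ is a $\sigma$-ideal, and $\lim T$ is positive for every rich $T$. Once the top is fixed, all quantifiers in the definition of richness range over countable sets. Hence the set of rich trees is analytic, and $\I$ is $\coana$ on $\ana$ by (F2).

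A \emph{task} for a rich tree $T$ with stem $\tau$ is a pair $(s,q)$, where $s\supsetneq\bar\tau$ vanishes on $Z(T)$ and $q\supseteq p(T)$ is any chain. A rich tree $T'\subseteq T$ \emph{answers} this task if its stem $\tau'$ properly extends $\tau$, $s\subseteq\tau'(|\tau|)$, and $q\cup p(T')$ is a chain.

\begin{lemma}\label{step}
For every task for a rich tree $T$ with top $a$, there is $\tau'\in T$ such that every $a$-large $T(\tau'')$ with $\tau''\supseteq\tau'$ answers the task.
\end{lemma}

\begin{proof}
Let the task be $(s,q)$. Take $r$ from Lemma \ref{reduction} for $p(T)\subseteq q$, and take $\tau'$ from the $a$-largeness of $T$ for $s$ and $r$. Then $r\subseteq p(T(\tau''))\subseteq a\dn$.
\end{proof}

The next lemma produces all the conditions we need.

\begin{lemma}\label{amalgam}
Let $a$ be a mark and let $R_n$, $n<\omega$, be families of rich trees $T$ with $p(T)\subseteq a\dn$. Suppose that for every $T\in R_n$, every task $(s,q)$ for $T$ with $a\in q\subseteq a\dn$ is answered by a member of $R_{n+1}$.

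Let $T\in R_0$ and let $p$ be a chain with $p(T)\cup\{a\}\subseteq p\subseteq a\dn$. Then there is a rich $T^*\subseteq T$, with the same stem as $T$ and with $p(T^*)=p$, such that for each $n$ the set $\lim T^*$ is covered by countably many sets $\lim T'$ with $T'\in R_n$.
\end{lemma}

\begin{proof}
We construct a set $K\subseteq\omega$ and, for $\sigma\in\otr$, trees $T_\sigma\in R_{|\sigma|}$ with stems $\tau_\sigma$ and chains $p_\sigma$ with $p(T_\sigma)\cup\{a\}\subseteq p_\sigma\subseteq a\dn$. As $\sigma$ grows, $T_\sigma$ decreases and $p_\sigma$ increases. The set $K$ will have infinite intersection with each $A_b$, $b\in a\dn$. Consequently the sets
\[
Z_\sigma=Z(T_\sigma)\cup\bigcup_{\sigma'\subseteq\sigma}\ \bigcup_{b\in p_{\sigma'}}\{i\in K\cap A_b:i\geq|\bar\tau_{\sigma'}|\}
\]
will increase with $\sigma$, and $Z_\sigma$ will code $p_\sigma$. We shall ensure that $\bar\tau_\sigma$ vanishes on $Z_\sigma$.

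Start with $T_\emptyset=T$ and $p_\emptyset=p$. At each of $\omega$ steps, finitely many $T_\sigma$ and a finite initial segment of $K$ have been defined. A bookkeeping presents a mark $b\in a\dn$ and a triple $(\sigma,s,q)$, where $T_\sigma$ is defined, $s\supsetneq\bar\tau_\sigma$, and $q$ is a chain with $p_\sigma\subseteq q\subseteq a\dn$. Each mark and each such triple is presented infinitely often.

First put a new element of $A_b$ into $K$, and decide $K$ up to a number $l$ which exceeds this element, $|s|$, and the lengths of all $\bar\tau_{\sigma'}$ defined so far. This determines $Z_\sigma\cap l$. If $s$ does not vanish on $Z_\sigma$, the step ends. Otherwise extend $s$ by zeros to a string $s'$ of length $l$. Let $T'\in R_{|\sigma|+1}$, with stem $\tau'$, answer the task $(s',q)$ for $T_\sigma$. For the first unused $i$ put
\[
T_{\sigma^\frown i}=T',\qquad p_{\sigma^\frown i}=q\cup p(T'),
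\]
and declare that $K$ misses $[l,|\bar\tau'|)$. The string $\bar\tau'$ vanishes on $Z_\sigma$. Below $l$ this holds because it extends $s'$, and from $l$ on because $Z_\sigma\subseteq Z(T_\sigma)\cup K$ and $\tau'\in T_\sigma$. Hence it also vanishes on $Z_{\sigma^\frown i}$.

Every $\sigma$ receives infinitely many successors. By the choice of $l$, the entries $\tau_{\sigma^\frown i}(|\tau_\sigma|)$, $i<\omega$, are distinct. Let $T^*$ consist of the initial segments of the nodes $\tau_\sigma$. Then $T^*(\tau_\sigma)$ is generated by the $\tau_{\sigma'}$ with $\sigma'\supseteq\sigma$, has stem $\tau_\sigma$ and is contained in $T_\sigma$. For each $n$, every branch of $T^*$ passes through some $\tau_\sigma$ with $|\sigma|=n$. This gives the covering statement.

All $\bar\tau_{\sigma'}$ with $\sigma'\supseteq\sigma$ vanish on $Z_\sigma$, so $Z_\sigma\subseteq Z(T^*(\tau_\sigma))$. If $i\geq|\bar\tau_\sigma|$ and $i\notin Z_\sigma$, then the string $s$ which extends $\bar\tau_\sigma$ by zeros and a final $1$ at position $i$ was treated, so $i\notin Z(T^*(\tau_\sigma))$. Thus $Z(T^*(\tau_\sigma))$ codes $p_\sigma$. The treatment of the triples $(\sigma,s,q)$ now shows that $T^*(\tau_\sigma)$ is $a$-large for every $\sigma$. So $T^*$ is rich.
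\end{proof}

\begin{corollary}\label{extend}
Let $T$ be rich.
\begin{itemize}
\item[(i)] For every chain $q\supseteq p(T)$ there is a rich $T^*\subseteq T$ with $p(T^*)=q$.
\item[(ii)] Every comeager subset of $\lim T$ contains $\lim T^*$ for some rich $T^*$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $a_0$ be a top of $T$. For (i), use Lemma \ref{amalgam} with $a$ a largest element of $q$ and each $R_n$ the family of $a_0$-large restrictions of $T$. For (ii), let $O_n$ be open and dense in $\lim T$. Use $a=a_0$ and $R_0=\{T\}$, and let $R_{n+1}$ consist of the $a_0$-large restrictions $T'$ of $T$ with $\lim T'\subseteq O_n$. In both cases the hypothesis follows from Lemma \ref{step}.
\end{proof}

A positive analytic set is comeager in a nonempty open subset of $\lim T$ for some rich $T$. By (ii), it contains $\lim T^*$ for a rich $T^*$. So rich trees are dense in $\P_\I$, and we identify $T$ with the condition $\lim T$. If rich trees $T_0$ and $T_1$ are compatible, then they have a common rich subtree, and hence $p(T_0)\cup p(T_1)$ is a chain.

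\begin{proposition}\label{proper}
Let $\delta<\gamma$ and let $\vec M=\langle M_\xi:\xi<\omega^\delta\rangle$ be a tower. There is a mark $a$ of rank $\delta$ such that
\begin{itemize}
\item[(i)] every element of $e(a)$ is above all marks in $M_0$,
\item[(ii)] every rich $T\in M_0$ has a rich subtree $T^*$ which is generic for $\vec M$, has the same stem as $T$, and satisfies $p(T^*)=p(T)\cup\{a\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $\delta$. In both cases below, (i) implies that $p(T)\cup\{a\}$ is a chain for each rich $T\in M_0$, and we apply Lemma \ref{amalgam} to this chain.

Let $\delta=0$ and $M=M_0$. Choose $a$ of rank $0$ such that the $a^n$ list the marks in $M$. Then $a\dn\setminus\{a\}\subseteq M$, and (i) holds. Let $\langle D_n\rangle$ list the open dense subsets of $\P_\I$ in $M$. Let $R_0$ consist of the rich trees in $M$, and let $R_{n+1}=R_0\cap D_n$.

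Suppose $(s,q)$ is a task for $T\in R_n$ with $a\in q\subseteq a\dn$. By Lemma \ref{step}, some restriction $T(\tau')\in M$ answers it. The chain $q'=(q\setminus\{a\})\cup p(T(\tau'))$ belongs to $M$. By Corollary \ref{extend}(i), density and elementarity, there is $T'\in R_{n+1}$ with $T'\subseteq T(\tau')$ and $q'\subseteq p(T')$. Then $q\cup p(T')=p(T')\cup\{a\}$ is a chain, so $T'$ answers the task. Lemma \ref{amalgam} gives $T^*$ below which each $D_n\cap M$ is predense.

Let $\delta>0$. Write $\omega^\delta=\sum_n\omega^{\delta_n}$ with $\delta_n<\delta$, and put $\beta_n=\sum_{i<n}\omega^{\delta_i}$. The block $\vec M_n=\langle M_\xi:\beta_n\leq\xi<\beta_{n+1}\rangle$ is a tower and belongs to $M_{\beta_{n+1}}$. Choose $a_n\in M_{\beta_{n+1}}$ which satisfies the proposition for $\vec M_n$. For $n<m$, all elements of $e(a_m)$ are above $a_n$ by (i). So there is a mark $a$ of rank $\delta$ with $a^n=a_n$ for all $n$, and it satisfies (i).

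Let $R_n$ consist of the rich $T\in M_{\beta_n}$ which are generic for the first $n$ blocks and have $p(T)\subseteq a\dn$. Every rich tree in $M_0$ is in $R_0$. Given a task $(s,q)$ for $T\in R_n$ with $a\in q\subseteq a\dn$, answer it by a restriction $T(\tau')\in R_n$ using Lemma \ref{step}. By the choice of $a_n$ and elementarity, there is a rich $T'\subseteq T(\tau')$ in $M_{\beta_{n+1}}$ which is generic for $\vec M_n$ and has $p(T')=p(T(\tau'))\cup\{a_n\}$. Then $T'\in R_{n+1}$. It answers the task because $e(a_n)\subseteq e(a)\subseteq e(q)$. The tree $T^*$ from Lemma \ref{amalgam} is covered, for each $n$, by countably many conditions generic for $\vec M_n$. So it is generic for $\vec M$.
\end{proof}

\begin{proposition}\label{notproper}
No condition in $\P_\I$ is generic for a tower of length $\alpha$.
\end{proposition}

\begin{proof}
We first observe the following.

\begin{claim}
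If a rich tree $T$ is generic for a model $M$, then each $c\in e(p(T))$ either belongs to $M$ or is above all marks in $M$.
\end{claim}

Indeed, let $b\in M$ be a mark. Any chain remains a chain after adding an upper bound of rank $0$. So by Corollary \ref{extend}(i), the rich trees whose top is above $b$ are dense. One of them, say $T'$, belongs to $M$ and is compatible with $T$. Its top $a'\in M$ is therefore comparable with $c$. If $c\preceq a'$, then $c\in M$. Otherwise $b\preceq a'\preceq c$. This proves the claim.

Suppose that a rich $T$ is generic for $\langle M_\xi:\xi<\alpha\rangle$, and put $p=p(T)$. For $c\in e(p)\cap\bigcup_\xi M_\xi$ let $\xi(c)$ be the least $\xi$ with $c\in M_\xi$. This function is $\preceq$-nondecreasing. By \eqref{length}, its range is a finite union of sets of order type less than $\alpha$. Since $\alpha$ is indecomposable, the range has order type less than $\alpha$. Hence it misses one of the disjoint pairs $\{2\eta+1,2\eta+2\}$, $\eta<\alpha$. So there is $\xi$ with $e(p)\cap M_{\xi+2}\subseteq M_\xi$. By the claim, each element of $e(p)$ is in $M_\xi$ or is above all marks in $M_{\xi+2}$.

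Choose distinct marks $b_0,b_1\in M_{\xi+1}$ above all marks in $M_\xi$, and choose $z\in 2^\omega\cap M_{\xi+2}\setminus M_{\xi+1}$. Let $b$ be a mark of rank $0$ with $b^n=b_{z(n)}$ for all $n$. Then $b\in M_{\xi+2}\setminus M_{\xi+1}$, and $p\cup\{b\}$ is a chain. Moreover, $b$ is not above all marks in $M_{\xi+1}$, because this model contains a mark outside the countable set $b_0\dn\cup b_1\dn$. Corollary \ref{extend}(i) gives a rich $T'\subseteq T$ with $b\in p(T')$. As $T'$ is generic for $M_{\xi+1}$, this contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have seen that $\I$ is $\coana$ on $\ana$ and that every positive analytic set contains a positive closed set. So $\P_\I$ is equivalent to the forcing with $\I$-perfect trees, which gives (i).

By Proposition \ref{proper}, $\P_\I$ is $\omega^\delta$-proper for all $\delta<\gamma$. By elementarity, a forcing which is $\beta$-proper and $\beta'$-proper is $(\beta+\beta')$-proper. Together with Proposition \ref{notproper}, this gives (iii). Axiom A implies $\alpha$-properness \cite{Ish}, so the last assertion follows.

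For (ii), a Borel function on $\lim T$ is continuous on a comeager set, and Corollary \ref{extend}(ii) gives continuous reading of names. Suppose that a condition forces a nonmeager set $Y\subseteq 2^\omega$ to become meager. By properness and the Borel reading of names \cite[Section 2.3]{Zap}, there are a rich $T$ and a Borel set $D\subseteq\lim T\times2^\omega$ with meager vertical sections such that $T$ forces $Y\subseteq D_{\dot g}$, where $\dot g$ is the generic point. By the Kuratowski--Ulam theorem, the horizontal section $D^y$ is meager in $\lim T$ for some $y\in Y$. The condition $\lim T\setminus D^y$ forces $y\notin D_{\dot g}$, a contradiction.
\end{proof}

\section{Fubini products of countable length}

Let $\alpha$, $X_\beta$ and $\I_\beta$ be as in Theorem \ref{products}. Write $X^\beta=\prod_{\xi<\beta}X_\xi$, and write $\pi_\beta$ for the projection to $X^\beta$ from any longer product.

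A nonempty set $D\subseteq X^\alpha$, with projections $D_\beta=\pi_\beta[D]$, is a \emph{cube} if
\begin{equation}\label{limit}
D_\lambda=\{x\in X^\lambda:\forall\beta<\lambda\ \ x\har\beta\in D_\beta\}\quad\text{for every limit }\lambda\leq\alpha.
\end{equation}
It is \emph{positive} if $(D_{\beta+1})_x\notin\I_\beta$ for all $\beta<\alpha$ and $x\in D_\beta$. It is \emph{full} if the complement of each such section is in $\I_\beta$. It is a \emph{Borel} or \emph{$\gdelta$ cube} if all $D_\beta$ are Borel or $\gdelta$. The \emph{Fubini product} $\bigotimes_{\beta<\alpha}\I_\beta$ consists of the sets disjoint from some full cube. By transfinite recursion, every positive cube meets every full cube.

We start from the following theorem. See \cite[Sections 5 and 6]{Sab} for this formulation and for the fact that our $\sigma$-ideals satisfy the original hypotheses.

\begin{theorem}[{Kanovei, Zapletal, \cite[Theorem 5.1.9]{Zap}}]\label{KZ}
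Every analytic subset of $X^\alpha$ outside $\bigotimes_{\beta<\alpha}\I_\beta$ contains a positive Borel cube.
\end{theorem}

The next lemma is a version of the inductive step in Sabok's proof for $\alpha=\omega$. The new part of the argument is the passage through limit ordinals.

\begin{lemma}\label{successor}
Let $Y$ be a nonempty Polish space, and let $A\subseteq Y\times X_\beta$ be analytic with all sections $A_y$ positive. There is a $\gdelta$ set $G\subseteq A$ which projects openly onto a dense $\gdelta$ subset of $Y$ and whose nonempty sections are $\I_\beta$-perfect.
\end{lemma}

\begin{proof}
Consider the pairs $(y,F)$ such that $F$ is an $\I_\beta$-perfect closed set and $A_y\cap F$ is comeager in $F$. They form an analytic set, by (F2) and because $\I_\beta$ is $\coana$ on $\ana$. By (F1), every $y$ occurs in such a pair. The Jankov--von Neumann theorem gives a Baire measurable selection $y\mapsto F_y$. There is a dense $\gdelta$ set $Y'\subseteq Y$ in which $\{y:F_y\cap V\neq\emptyset\}$ is relatively clopen for each basic open $V$.

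The set $E=\{(y,x):y\in Y',\ x\in F_y\}$ is closed in $Y'\times X_\beta$ and projects openly onto $Y'$. By (F3), $A$ contains a dense $\gdelta$ subset $G'$ of $E$. By (F3) again, $G'_y$ is dense in $F_y$ for all $y$ in a dense $\gdelta$ set $Y''\subseteq Y'$. Put $G=G'\cap(Y''\times X_\beta)$. Its projection map is open since its sections are dense in those of $E$, and the sections are $\I_\beta$-perfect by (F1).
\end{proof}

\begin{definition}
A \emph{regular system} is a sequence of nonempty $\gdelta$ sets $G_\beta\subseteq X^\beta$, $\beta\leq\alpha$, satisfying the analogue of \eqref{limit}, such that each $G_{\beta+1}$ projects openly onto a dense $\gdelta$ subset of $G_\beta$ and has $\I_\beta$-perfect nonempty sections. If each $G_{\beta+1}$ projects onto $G_\beta$, then $G_\alpha$ is a positive $\gdelta$ cube with projections $G_\beta$, and we call it a \emph{regular cube}.
\end{definition}

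\begin{lemma}\label{system}
Every positive Borel cube $B$ admits a regular system with $G_\beta\subseteq B_\beta$ for all $\beta$. In every regular system, for $\beta\leq\gamma\leq\alpha$, the map $\pi_\beta:G_\gamma\to G_\beta$ has dense range and pulls open dense sets back to open dense sets.
\end{lemma}

\begin{proof}
Start with $G_0=\{\emptyset\}$, use Lemma \ref{successor} at successors and use \eqref{limit} at limits. We prove the second assertion by induction on $\gamma$, which also shows that the limit sets are nonempty. The successor case is immediate.

For limit $\gamma$, the space $G_\gamma$ is the inverse limit of the Polish spaces $G_{\gamma_n}$, for any sequence $\gamma_n\nearrow\gamma$ with $\gamma_0=\beta$. The bonding maps are continuous with dense range. By the Mittag-Leffler theorem \cite[Chapter II, \S3.5]{Bou}, the projection of such an inverse limit to its first term has dense range. Now let $O\subseteq G_\beta$ be open dense. A basic open subset of $G_\gamma$ is the preimage of a nonempty open $V\subseteq G_\xi$, for some $\xi\in[\beta,\gamma)$. By induction $V\cap\pi_\beta^{-1}[O]$ is nonempty. It is open, so it meets $\pi_\xi[G_\gamma]$.
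\end{proof}

\begin{proposition}\label{extract}
Let $\langle G_\beta:\beta\leq\alpha\rangle$ be a regular system. Every set comeager in a nonempty open subset of $G_\alpha$ contains a regular cube.
\end{proposition}

\begin{proof}
For $\beta\leq\gamma$ and open $U\subseteq G_\gamma$, let $U^\beta$ be the interior of $\cl{\pi_\beta[U]}$, computed in $G_\beta$. By Lemma \ref{system}, the boundary of $\cl{\pi_\beta[U]}$ has nowhere dense preimage. Therefore $\cl{U^\beta}=\cl{\pi_\beta[U]}$. This has two consequences:
\begin{itemize}
\item[(a)] $(U^\xi)^\beta=U^\beta$ for $\beta\leq\xi\leq\gamma$,
\item[(b)] if a family of open sets $W\subseteq U$ has union dense in $U$, then the sets $W^\beta$ have union dense in $U^\beta$.
\end{itemize}

Let $M$ be a countable elementary submodel containing the system and the given sets. Fix in $M$ a countable base and a complete metric for each $G_\beta$. Let $\U_\beta$ be the family of open subsets of $G_\beta$ in $M$, and let $C_\beta$ be the intersection of the dense members of $\U_\beta$. If $V\subseteq U$ are in $\U_\beta$ and $V$ is dense in $U$, then $V\cap C_\beta=U\cap C_\beta$. Also, every member of $\U_\beta$ has clopen trace on $C_\beta$.

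An \emph{extension} of a $\gdelta$ set $E\subseteq X^\beta$ to $\gamma$ is a sequence of $\gdelta$ sets $\langle H_\xi:\beta\leq\xi\leq\gamma\rangle$ with $H_\beta=E$, in which $H_{\xi+1}$ projects openly onto $H_\xi$ with $\I_\xi$-perfect sections, and in which the limit terms are given by \eqref{limit}, with indices starting from $\beta$. Extensions can be concatenated. If $E$ is split into countably many relatively clopen pieces, then the union of extensions of the pieces is an extension of $E$.

\begin{claim}
Let $\beta\leq\gamma\leq\alpha$ and $U\in\U_\gamma$. Every $\gdelta$ set $E\subseteq U^\beta\cap C_\beta$ has an extension to $\gamma$ with $H_\gamma\subseteq U\cap C_\gamma$.
\end{claim}

The proposition is the case $\beta=0$, $\gamma=\alpha$, $E=\{\emptyset\}$. We prove the claim by induction on $\gamma$. If $\beta=\gamma$, it holds because $U$ is dense in $U^\gamma$. So assume $\beta<\gamma$.

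\medskip

Suppose $\gamma=\xi+1$. The set $G'=\pi_\xi[G_\gamma]$ is a dense $\gdelta$ set in $M$, so it contains $C_\xi$. For $W\in\U_\gamma$ we have $\pi_\xi[W]=W'\cap G'$ with $W'\in\U_\xi$, and $W'$ is dense in $W^\xi$. Hence, for $x\in C_\xi$,
\[
x\in W^\xi\quad\text{if and only if}\quad W\text{ meets the fiber of $G_\gamma$ over }x.
\]
If $O\in\U_\gamma$ is dense, then $(W\cap O)^\xi=W^\xi$, so $O$ is dense in this fiber. By the Baire category theorem, so is $C_\gamma$.

By (a) and induction, extend $E$ to $\xi$ with $H_\xi\subseteq U^\xi\cap C_\xi$. Put
\[
H_\gamma=\{z\in U\cap C_\gamma:z\har\xi\in H_\xi\}.
\]
Its sections over $H_\xi$ are nonempty, and they are $\I_\xi$-perfect by (F1). The projection is open, since $\pi_\xi[H_\gamma\cap W]=H_\xi\cap(U\cap W)^\xi$ for $W\in\U_\gamma$.

\medskip

Suppose $\gamma$ is a limit. Fix $\gamma_n\nearrow\gamma$ with $\gamma_0=\beta$, and list the dense members of $\U_\gamma$ as $\langle O_n\rangle$. We recursively extend $E$ to $\gamma_n$, with $H_{\gamma_n}\subseteq C_{\gamma_n}$, and define locally constant maps $U_n:H_{\gamma_n}\to\U_\gamma$ such that $x\in U_n(x)^{\gamma_n}$. Start with $U_0(x)=U$.

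Given $x\in H_{\gamma_n}$, consider the nonempty basic open sets $W\subseteq G_\gamma$ of diameter less than $2^{-n}$ with $\cl W\subseteq U_n(x)\cap O_n$. They form a family in $M$ with union dense in $U_n(x)$. By (b) and $x\in C_{\gamma_n}$, one of them satisfies $x\in W^{\gamma_n}$. Let $W(x)$ be the first one. The map $x\mapsto W(x)$ is locally constant on $H_{\gamma_n}$. By (a) and induction, the piece on which it has value $W$ has an extension to $\gamma_{n+1}$ ending inside $W^{\gamma_{n+1}}\cap C_{\gamma_{n+1}}$. Take the union of these extensions and put $U_{n+1}(z)=W(z\har\gamma_n)$.

Finally define $H_\gamma$ by \eqref{limit}, and let $z\in H_\gamma$. The sets $V_n=U_n(z\har\gamma_n)$ shrink to a single point $z'\in U\cap C_\gamma$. For $m\leq n$ we have $z\har\gamma_m\in\cl{\pi_{\gamma_m}[V_n]}$. Letting $n\to\infty$ gives $z\har\gamma_m=z'\har\gamma_m$ for every $m$. So $z=z'$, and the claim follows.
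\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Suppose $A\notin\bigotimes_{\beta<\alpha}\I_\beta$. By Theorem \ref{KZ} and Lemma \ref{system}, there is a regular system with $G_\alpha\subseteq A$. The function $f$ is continuous on a comeager subset of $G_\alpha$. By Proposition \ref{extract}, this subset contains a regular cube $H$.

Let $Z$ be analytic and nonmeager in $H$. Then $Z$ is comeager in a nonempty open subset of $H$. Proposition \ref{extract}, applied to the projections of $H$, gives a positive cube inside $Z$. Hence $Z\notin\bigotimes_{\beta<\alpha}\I_\beta$.
\end{proof}

\begin{remark}\label{bernstein}
Without definability, Theorem \ref{products} fails already for $\alpha=2$. Let $\I_0$ consist of the countable subsets of $2^\omega$, and let $\I_1$ consist of the countable subsets of a Bernstein set $Z\subseteq2^\omega$. Both are generated by closed sets. The section of the diagonal over $x$ is $\I_1$-positive exactly when $x\notin Z$, so the diagonal is not in $\I_0\otimes\I_1$. A positive Borel cube inside the diagonal would project onto an uncountable Borel set disjoint from $Z$, which is impossible.
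\end{remark}

\end{document}
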